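\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\bE{{\mathbb E}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\rd{{\mathrm d}}
\newcommand\fm{{\mathfrak m}}
\newcommand\ve{\varepsilon}
\newcommand\bfA{\mathbf{A}}
\newcommand\bfB{\mathbf{B}}
\newcommand\bfD{\mathbf{D}}
\newcommand\bfI{\mathbf{I}}
\newcommand\bfM{\mathbf{M}}
\newcommand\bfR{\mathbf{R}}
\newcommand\bfS{\mathbf{S}}
\newcommand\bfU{\mathbf{U}}
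\newcommand\bfW{\mathbf{W}}
\newcommand\bfY{\mathbf{Y}}
\newcommand\bfZ{\mathbf{Z}}
\newcommand\bfa{\mathbf{a}}
\newcommand\bfd{\mathbf{d}}
\newcommand\bff{\mathbf{f}}
\newcommand\bfg{\mathbf{g}}
\newcommand\bfv{\mathbf{v}}
\newcommand\bfw{\mathbf{w}}
\newcommand\bfy{\mathbf{y}}
\newcommand\bfone{\mathbf{1}}
\newcommand\bfSigma{\mathbf{\Sigma}}

\begin{document}

\title[An interpolation approach to random circle maps]{An interpolation approach to the invariance principle for random circle maps expanding on the average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the vector-valued almost sure invariance principle of Stenlund and Sulku for random circle maps expanding on the average. It covers all H\"older observables, singular covariances and every error exponent above $\frac14$, and it needs first moments in place of second ones. Mixing is read off a $2\times2$ matrix, and the Gaussian approximation comes from differentiating along one interpolation. No strong approximation theorem is used, not even for independent variables.
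\end{abstract}

\maketitle

\section{Introduction}

Let $T_{\omega_1},T_{\omega_2},\dots$ be independent, identically distributed $C^2$ covering maps of the circle. They are assumed to expand on the average, while a single map may contract and distort by any amount. The main result of Stenlund and Sulku \cite[Theorem~6]{SS} is an almost sure invariance principle (ASIP) for this model: the sums of a centered $\bR^d$-valued H\"older observable along a random orbit stay within $o(n^\gamma)$ of a Brownian motion, for any $\gamma>\frac14$. Our purpose is to prove this theorem briefly and from first principles.

\medskip
The proof in~\cite{SS} finds a stationary density by compactness, couples densities at random times, controls these times through a random difference equation, and bounds products of twisted transfer operators in the H\"older norm. This verifies the hypothesis of a theorem of Gou\"ezel~\cite{Gouezel}. The spectral approach, carried out for related models by Aimino, Nicol and Vaienti~\cite{ANV}, reaches the same theorem through quasi-compactness and a study of the peripheral spectrum. In both cases the Brownian motion is constructed inside~\cite{Gouezel}, by passing from characteristic functions to independent blocks and then applying Zaitsev's deep strong approximation theorem~\cite{Zaitsev}. Results of Zaitsev's type also underlie the Wasserstein bounds of Fleming-V\'azquez~\cite{FV} and the recent work of Li and Wu~\cite{LiWu}, who obtain exponents below~$\frac14$ for functions of independent sequences.

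\medskip
The proof below has three steps. First, the variation and the $L^1$ norm of a mean-zero function obey a pair of linear inequalities, whose averaged matrix has spectral radius below one. This gives the stationary density and exponential convergence together. Second, the chain rule turns this convergence into a bound that decouples the past from the future. These two steps already verify Gou\"ezel's hypothesis (Remark~\ref{rem:Gouezel}). The third step replaces his theorem, and Zaitsev's with it, by one computation: we move all block sums simultaneously toward Gaussian vectors and bound the speed of the motion in a weighted maximal norm.

\medskip
The ingredients have precedents. The variation inequality is that of Lasota and Yorke~\cite{LY}, averaged as in~\cite{Pelikan,Morita}. Pairing it with a Doeblin-type lower bound is in the spirit of~\cite{Liverani,HM} and of the coupling step in~\cite{SS}, and a $2\times2$ matrix serves the same end in~\cite{GNS}. Decoupling bounds of our type appear in~\cite{DP,Leppanen}, and are combined with Kantorovich--Rubinstein duality in~\cite{FV}. The martingale decomposition is Gordin's~\cite{Gordin}. Deleting a window around each summand is Stein's device~\cite{Stein}; see~\cite{HLS} for its use in dynamics and~\cite{Rollin} for its combination with Slepian's interpolation. Our likelihood ratios are a closed form of the Hermite expansions used for Wasserstein bounds by Bonis~\cite{Bonis} and by Fang and Koike~\cite{FK}. Other uses of Stein's method for invariance principles are in~\cite{Chatterjee,CKD}. What we have not seen elsewhere is the observation that the interpolation errors of different blocks form a martingale in the auxiliary Gaussian variables, so that an ASIP follows directly.

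\bigskip
\noindent{\it Structure of the paper.} Section~\ref{sec:preliminaries} describes the model and the two textbook results we rely on. Section~\ref{sec:results} states one theorem for each step, and Sections~\ref{sec:stationary}--\ref{sec:VASIP} contain the proofs.

\section{Preliminaries}\label{sec:preliminaries}

Let $\bS=\bR/\mathbb Z$, with Lebesgue measure $\fm$ and $L^1(\fm)$ norm $\|\cdot\|_1$. For a $C^2$ map $T:\bS\to\bS$ without critical points, set
\[
\lambda(T)=\inf|T'|,\qquad \Delta(T)=\left\|\frac{T''}{(T')^2}\right\|_\infty,\qquad \cL_Th(x)=\sum_{Ty=x}\frac{h(y)}{|T'(y)|}.
\]
Then $\int g\cdot\cL_Th\,\rd\fm=\int g\circ T\cdot h\,\rd\fm$. In particular, $\cL_T$ preserves integrals and does not increase $\|\cdot\|_1$.

Let $(\Omega,\eta)$ be a probability space indexing such maps, with $(\omega_1,x)\mapsto T_{\omega_1}x$ measurable. We write $\langle\,\cdot\,\rangle$ for the $\eta$-average, and $\bE$ for the average over $\omega=(\omega_n)_{n\ge1}$ with respect to $\eta^\bN$.

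\bigskip
\noindent{\bf Standing assumption.} {\it We require only that}
\begin{equation}\label{eq:first}
a=\langle\lambda^{-1}\rangle<1\quad\text{and}\quad\langle\Delta\rangle<\infty .
\end{equation}

\noindent By Jensen's inequality, this follows from the assumption of~\cite{SS}, which is
\begin{equation}\label{eq:second}
\langle\lambda^{-2}\rangle<1\quad\text{and}\quad\langle\Delta^2\rangle<\infty .
\end{equation}

Write $\cT_n=T_{\omega_n}\circ\dots\circ T_{\omega_1}$ and $\cL_n=\cL_{\cT_n}$, with $\cT_0$ the identity. Then $X_n(\omega,x)=\cT_nx$ is a Markov chain. Its densities evolve under $\cP h=\bE[\cL_1h]$, and $\cP^nh=\bE[\cL_nh]$. The chain rule gives
\begin{equation}\label{eq:chain}
\lambda(S\circ T)\ge\lambda(S)\lambda(T)\quad\text{and}\quad\Delta(S\circ T)\le\Delta(S)+\lambda(S)^{-1}\Delta(T).
\end{equation}
Hence, by independence and induction,
\begin{equation}\label{eq:ab}
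\bE[\lambda(\cT_n)^{-1}]\le a^n\quad\text{and}\quad\bE[\Delta(\cT_n)]\le b,\qquad\text{where } b=\frac{\langle\Delta\rangle}{1-a}.
\end{equation}

Let $W^{1,1}$ be the Banach space of absolutely continuous $h:\bS\to\bR$ with norm $\|h\|_\infty+V(h)$, where $V(h)=\|h'\|_1$. Note that $\|h-\int h\,\rd\fm\|_\infty\le V(h)$. If $f$ is H\"older continuous with exponent $\alpha\in(0,1]$ and constant $|f|_\alpha$, its moving average $f_\delta(x)=\delta^{-1}\int_0^\delta f(x+s)\,\rd s$ satisfies
\begin{equation}\label{eq:mollify}
\|f_\delta\|_\infty\le\|f\|_\infty,\qquad\|f-f_\delta\|_\infty\le|f|_\alpha\delta^\alpha,\qquad\|f_\delta'\|_\infty\le|f|_\alpha\delta^{\alpha-1}.
\end{equation}

\medskip
Apart from basic measure theory and probability, we use two classical facts.

\smallskip
\noindent{\it The Burkholder--Doob inequality} \cite{Burkholder}. If $p\ge2$ and $\xi_1,\dots,\xi_N$ are $\bR^d$-valued martingale differences, in this or in the reverse order, then
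\begin{equation}\label{eq:BD}
\Bigl\|\max_{n\le N}|\xi_1+\dots+\xi_n|\Bigr\|_{L^p}\le C_{p,d}\Bigl(\sum_k\|\xi_k\|_{L^p}^2\Bigr)^{1/2}.
\end{equation}

\noindent{\it Kantorovich--Rubinstein duality} \cite[Theorem~11.8.2]{Dudley}. Two integrable random vectors $\xi,\xi'$ in a finite-dimensional normed space can be coupled so that $E\|\xi-\xi'\|$ equals the supremum of $|EF(\xi)-EF(\xi')|$ over all $1$-Lipschitz functions $F$.

\section{Results}\label{sec:results}

We begin with the stationary distribution.

\begin{thm}\label{thm:stationary}
The chain $(X_n)_{n\ge0}$ has exactly one absolutely continuous stationary distribution $\rd\mu=\phi\,\rd\fm$. We have $\phi\in W^{1,1}$ and $\phi\ge e^{-b}$, and there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:conv}
\Bigl\|\cP^nh-\phi\int h\,\rd\fm\Bigr\|_\infty\le C\theta^n\bigl(V(h)+\|h\|_1\bigr),\qquad h\in W^{1,1},\ n\ge0.
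\end{equation}
\end{thm}

From now on $E$ denotes expectation for the chain started from $\mu$. We fix an $\alpha$-H\"older function $\bff:\bS\to\bR^d$ with $\int\bff\,\rd\mu=0$, and put
\[
\bfA_n=\bff\circ X_n,\qquad\bfS_n=\sum_{k=0}^{n-1}\bfA_k,\qquad\vartheta=\theta^\alpha .
\]
Let $\cF_n$ be the sigma-algebra generated by $X_n,\omega_{n+1},\omega_{n+2},\dots$; it decreases with $n$. The next result says that knowing the distant future hardly changes the law of the past.

\begin{thm}\label{thm:decouple}
There is $C>0$ with the following property. Let $m,n\ge0$, and let $\zeta$ be an $\cF_{m+n}$-measurable random vector. Let $G(\bfa_0,\dots,\bfa_m,z)$, defined for $|\bfa_i|\le\|\bff\|_\infty$, be bounded and measurable, and for each $z$ let it be $L$-Lipschitz for the norm $\max_i|\bfa_i|$. Put $\bar G(z)=E[G(\bfA_0,\dots,\bfA_m,z)]$. Then, almost surely,
\[
\bigl|E[G(\bfA_0,\dots,\bfA_m,\zeta)\mid\cF_{m+n}]-\bar G(\zeta)\bigr|\le CL\vartheta^n .
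\]
\end{thm}

Our goal is \cite[Theorem~6]{SS}, here under the weaker assumption~\eqref{eq:first}.

\begin{thm}\label{thm:VASIP}
There is a symmetric positive semidefinite $d\times d$ matrix $\bfSigma^2$ with these properties:
\begin{enumerate}
\item $n^{-1}E[\bfS_n\otimes\bfS_n]\to\bfSigma^2$ as $n\to\infty$.
\item $n^{-1/2}\bfS_n$ converges in distribution to the normal law $\mathcal N(0,\bfSigma^2)$.
\item For every $\gamma>\frac14$, some probability space carries a process $(\bfA_n^*)_{n\ge0}$ with the law of $(\bfA_n)_{n\ge0}$, and independent $\mathcal N(0,\bfSigma^2)$ vectors $(\bfB_n)_{n\ge0}$, such that
\[
\Bigl|\sum_{k=0}^{n-1}(\bfA_k^*-\bfB_k)\Bigr|=o(n^\gamma)\quad\text{almost surely.}
\]
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:stationary}}\label{sec:stationary}

All the dynamics we need is contained in a lemma about a single map, which need not expand.

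\begin{lem}\label{lem:one}
Write $\lambda=\lambda(T)$, $\Delta=\Delta(T)$ and $\cL=\cL_T$. For $h\in W^{1,1}$,
\begin{align}
V(\cL h)&\le\|h'/T'\|_1+\Delta\|h\|_1,\label{eq:LY}\\
\cL h&\ge e^{-\Delta}\|h\|_1-\lambda^{-1}V(h)&&\text{if } h\ge0,\label{eq:lower}\\
\|\cL h\|_1&\le2\lambda^{-1}V(h)+(1-e^{-\Delta})\|h\|_1&&\text{if } \textstyle\int h\,\rd\fm=0.\label{eq:Doeblin}
\end{align}
\end{lem}

\begin{proof}
The identity $(\cL h)'=\cL\bigl(h'/T'-hT''/(T')^2\bigr)$ gives~\eqref{eq:LY}.

The preimages $y_i$ of a point $x$ cut the circle into arcs $I_i=[y_i,y_{i+1})$ with $\int_{I_i}|T'|\,\rd\fm=1$, so $|I_i|\le\lambda^{-1}$. As $|(\log|T'|)'|\le\Delta|T'|$, the oscillation of $\log|T'|$ on $I_i$ is at most $\Delta$, whence $1/|T'(y_i)|\ge e^{-\Delta}|I_i|$. For $h\ge0$ we get $\cL h(x)\ge e^{-\Delta}\sum_i|I_i|h(y_i)$. This Riemann sum is within $\lambda^{-1}V(h)$ of $\|h\|_1$, which proves~\eqref{eq:lower}.

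If $h$ has mean zero, then by~\eqref{eq:lower} its positive and negative parts satisfy $\cL h^\pm\ge c$, where $c=\frac12e^{-\Delta}\|h\|_1-\lambda^{-1}V(h)$. Thus $|\cL h|\le(\cL h^+-c)+(\cL h^--c)$, and integrating gives~\eqref{eq:Doeblin}.
\end{proof}

Let $h$ have mean zero. By~\eqref{eq:LY} and~\eqref{eq:Doeblin}, we have the entrywise inequality
\[
\begin{pmatrix}V(\cL h)\\ \|\cL h\|_1\end{pmatrix}\le M(T)\begin{pmatrix}V(h)\\ \|h\|_1\end{pmatrix},
\qquad M(T)=\begin{pmatrix}\lambda^{-1}&\Delta\\2\lambda^{-1}&1-e^{-\Delta}\end{pmatrix}.
\]
By~\eqref{eq:ab} and Jensen's inequality,
\[
\bE[M(\cT_N)]\le M_N=\begin{pmatrix}a^N&b\\2a^N&1-e^{-b}\end{pmatrix}.
\]
As $N\to\infty$, the eigenvalues of $M_N$ tend to $0$ and $1-e^{-b}$. Fix $N$ and $\theta<1$ so that the spectral radius of $M_N$ is less than $\theta$. For $n=qN+s$ with $0\le s<N$, split $\cT_n$ into $q$ compositions of length $N$ followed by one of length $s$. Multiply their matrices, and let $K_n(\omega)$ be the sum of the entries of the product. The factors are independent and nonnegative, so the product has mean at most $M_sM_N^q$. Since $\|h\|_1\le V(h)$, we obtain
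\begin{equation}\label{eq:K}
\|\cL_nh\|_\infty\le V(\cL_nh)\le K_nV(h),\qquad\bE[K_n]\le C\theta^n .
\end{equation}
Averaging gives $\|\cP^nh\|_\infty\le V(\cP^nh)\le C\theta^nV(h)$ for every $h\in W^{1,1}$ of mean zero.

By~\eqref{eq:LY}, $\cP$ is bounded on $W^{1,1}$. The last estimate, applied to $\cP\bfone-\bfone$, shows that $\cP^n\bfone$ converges in $W^{1,1}$ to a density $\phi=\cP\phi$. Applied to $h-\phi\int h\,\rd\fm$, it gives~\eqref{eq:conv}. By~\eqref{eq:lower}, $\cP^n\bfone\ge\bE[e^{-\Delta(\cT_n)}]\ge e^{-b}$, so $\phi\ge e^{-b}$. Finally, $W^{1,1}$ is dense in $L^1(\fm)$, so $\|\cP^n\psi-\phi\|_1\to0$ for every probability density $\psi$. This proves uniqueness.\qed

\begin{remark}
The other density estimates of~\cite{SS} also follow, although we shall not need them. For a single map, $|(\cL\bfone)'|\le\Delta\,\cL\bfone\le\Delta(1+\Delta)$. Under~\eqref{eq:second}, the sequence $\Delta(\cT_n)$ is bounded in $L^2$ by~\eqref{eq:chain}, so $\phi$ is Lipschitz. Next, for a H\"older function $h$ of mean zero, \eqref{eq:K} and~\eqref{eq:mollify} with $\delta=\theta^{n/2}$ give
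\[
\|\cL_nh\|_1\le\|h-h_\delta\|_1+K_nV(h_\delta)\le C(\omega)|h|_\alpha\theta^{\alpha n/2},
\]
where $C(\omega)=1+\sum_kK_k\theta^{-k/2}$ is integrable. For H\"older densities $\psi^1,\psi^2,\psi$, the choices $h=\psi^1-\psi^2$ and $h=(f-\int f\psi\,\rd\fm)\psi$ give the memory loss and mixing bounds of \cite[Theorem~3]{SS}. Averaging them gives \cite[Theorem~4]{SS}.
\end{remark}

\section{Proof of Theorem~\ref{thm:decouple}}\label{sec:decouple}

For a bounded function $u=u(\omega_1,\dots,\omega_m,x)$, let $h_u=\bE[\cL_m(\phi u)]$. Then $E[u\,g(X_{m+n})]=\int g\cdot\cP^nh_u\,\rd\fm$ for all bounded $g$, and the $\omega_i$ with $i>m+n$ are independent of $(u,X_{m+n})$. Therefore $E[u]=\int h_u\,\rd\fm$ and
\begin{equation}\label{eq:kernel}
E[u\mid\cF_{m+n}]=\nu_{X_{m+n}}(u),\qquad\text{where }\nu_y(u)=\frac{\cP^nh_u(y)}{\phi(y)}.
\end{equation}
Each $\nu_y$ is a probability measure, so this is a regular conditional distribution, under which $\zeta$ may be treated as a constant. It thus suffices to prove $|\nu_y(u)-E[u]|\le CL\vartheta^n$ for all fixed $y$ and $z$, where $u=G(\bfA_0,\dots,\bfA_m,z)$. We may assume $L=1$ and $G(0,\dots,0,z)=0$.

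For $\delta\le1$, define $u_\delta$ like $u$, with $\bff_\delta$ in place of $\bff$. By~\eqref{eq:mollify}, $|u_\delta|\le C$ and $|u-u_\delta|\le C\delta^\alpha$. Moreover, $u_\delta$ is Lipschitz in $x$, and almost everywhere
\[
\frac{|\partial_xu_\delta|}{|\cT_m'|}\le C\delta^{\alpha-1}\sum_{i=0}^m\frac{|\cT_i'|}{|\cT_m'|}\le C\delta^{\alpha-1}\sum_{i=0}^m\ \prod_{l=i+1}^m\lambda(T_{\omega_l})^{-1}.
\]
Applying~\eqref{eq:LY} to the map $\cT_m$ and the function $\phi u_\delta$, and averaging, we find
\[
V(h_{u_\delta})\le C\Bigl(a^mV(\phi)+\delta^{\alpha-1}\sum_{i=0}^ma^{m-i}+b\Bigr)\le C\delta^{\alpha-1}.
\]
Now~\eqref{eq:conv} and $\phi\ge e^{-b}$ yield $|\nu_y(u)-E[u]|\le C(\delta^\alpha+\theta^n\delta^{\alpha-1})$. Take $\delta=\theta^n$.\qed

\begin{remark}\label{rem:Gouezel}
A reader willing to quote Gou\"ezel's theorem, as~\cite{SS,ANV} do, may stop here. Its hypothesis (H) concerns $q$ block sums of length at most $\ell$, divided into two groups by a gap of length $n$. If $\xi$ and $\xi'$ are linear forms in the two groups, with coefficient vectors of norm at most one, it is enough that $|E[e^{i\xi}e^{i\xi'}]-E[e^{i\xi}]E[e^{i\xi'}]|\le C(1+\ell)^{Cq}e^{-cn}$. Theorem~\ref{thm:decouple} with $G=e^{i\xi}$ gives the bound $Cq\ell\vartheta^n$, so \cite[Theorem~1.2]{Gouezel} implies Theorem~\ref{thm:VASIP}. The next section does without that theorem.
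\end{remark}

\section{Proof of Theorem~\ref{thm:VASIP}}\label{sec:VASIP}

Item~(2) follows from item~(3) with $\gamma<\frac12$, so we prove (1) and~(3).

\subsection{Covariance and a maximal inequality}
Put $\bfg_n=\phi^{-1}\cP^n(\phi\bff)$. By~\eqref{eq:kernel} and Theorem~\ref{thm:decouple},
\begin{equation}\label{eq:g}
E[\bfA_k\mid\cF_{k+n}]=\bfg_n(X_{k+n})\quad\text{and}\quad\|\bfg_n\|_\infty\le C\vartheta^n .
\end{equation}
The vector $\bfd_{n,k}=\bfg_n(X_k)-\bfg_{n+1}(X_{k+1})$ is $\cF_k$-measurable, and $E[\bfd_{n,k}\mid\cF_{k+1}]=0$ by~\eqref{eq:kernel}. For fixed $n$, these are thus reverse martingale differences bounded by $C\vartheta^n$. We have $\bfA_k=\sum_{n\ge0}\bfd_{n,k+n}$. Applying~\eqref{eq:BD} for each $n$ and summing, we get, for real $c_k$ and $p\ge2$,
\begin{equation}\label{eq:max}
\Bigl\|\max_{l\le N}\Bigl|\sum_{k\le l}c_k\bfA_k\Bigr|\Bigr\|_{L^p}\le C_p\Bigl(\sum_kc_k^2\Bigr)^{1/2}.
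\end{equation}

Next, let $\chi=\sum_{n\ge1}\bfg_n$ and $\bfM_k=\sum_{n\ge0}\bfd_{n,k}=\bfA_k+\chi(X_k)-\chi(X_{k+1})$. The $\bfM_k$ are stationary reverse martingale differences, and $\bfS_n-\sum_{k<n}\bfM_k$ is uniformly bounded. This proves~(1) with $\bfSigma^2=E[\bfM_0\otimes\bfM_0]$. Expanding $\bfS_n\otimes\bfS_n$ then shows that
\begin{equation}\label{eq:GK}
\bfSigma^2=E[\bfA_0\otimes\bfA_0]+\sum_{n\ge1}E[\bfA_0\otimes\bfA_n+\bfA_n\otimes\bfA_0],
\end{equation}
where the $n$th term is $O(\vartheta^n)$ by~\eqref{eq:g}.

Almost surely $\bfM_k$ lies in the range of $\bfSigma^2$, so the component of $\bfS_n$ in the kernel of $\bfSigma^2$ stays bounded. If $\bfSigma^2=0$, this proves~(3). Otherwise we project $\bff$ orthogonally onto the range and change coordinates linearly. We may thus assume that $\bfSigma^2$ is the identity matrix $\bfI$.

\subsection{Interpolation argument}
Fix $\ve\in(0,\frac12)$ with $\frac14+2\ve<\gamma$, and set $\beta=\frac12+4\ve$. Divide $\{0,1,2,\dots\}$ into consecutive blocks $J_1,J_2,\dots$ with $|J_j|=j$, and let $\bfY_j=\sum_{k\in J_j}\bfA_k$. Let $\bfZ_1,\bfZ_2,\dots$ be standard normal vectors in $\bR^d$, independent of each other and of the chain; $E$ now averages over them too. Equip $(\bR^d)^N$ with the norm
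\[
\|\bfy\|_*=\max_{l\le N}\Bigl|\sum_{j\le l}j^{-\beta}\bfy_j\Bigr| .
\]

\begin{prop}\label{prop:interpolation}
There is $C>0$ such that, for every $N$ and every $F:(\bR^d)^N\to\bR$ that is $1$-Lipschitz for $\|\cdot\|_*$,
\[
\bigl|EF\bigl((\bfY_j)_{j\le N}\bigr)-EF\bigl((\sqrt j\,\bfZ_j)_{j\le N}\bigr)\bigr|\le C .
\]
\end{prop}

\begin{proof}
By convolution we may assume that $F$ is smooth. Then $|\nabla F\cdot\bfy|\le\|\bfy\|_*$, and in particular the gradient in the $j$th variable satisfies $|\nabla_jF|\le1$. For $t\in[0,1]$, define $\bfW(t)=(\bfW_j)_{j\le N}$ by
\[
\bfW_j=t\bfY_j+\sigma_j\bfZ_j,\qquad\sigma_j=\sqrt{(1-t^2)j+r_j^2},\qquad r_j=j^\ve .
\]
Note that $1\le r_j\le\sigma_j\le\sqrt{2j}$. Constants below do not depend on $N$, $F$, $t$, $j$ or $k$.

The endpoints $\bfW(1)$ and $\bfW(0)$ differ from the two vectors in the statement by vectors $(c_j\bfZ_j)_{j\le N}$ with $|c_j|\le r_j$. By~\eqref{eq:BD}, these have expected norm at most $C(\sum_jr_j^2j^{-2\beta})^{1/2}\le C$. It therefore suffices to show, for $t<1$, that
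\begin{equation}\label{eq:speed}
\Bigl|\frac{\rd}{\rd t}EF(\bfW)\Bigr|=\Bigl|\sum_{j\le N}E\bigl[\dot\bfW_j\cdot\nabla_jF(\bfW)\bigr]\Bigr|\le C(1-t)^{\ve-1},
\qquad\text{where }\dot\bfW_j=\bfY_j-\frac{tj}{\sigma_j}\bfZ_j .
\end{equation}

Let $J_j^\circ$ consist of those $k$ whose window $\{i\in\mathbb Z:|i-k|\le r_j\}$ lies in $J_j$, so that $|J_j\setminus J_j^\circ|\le2r_j$. For $k\in J_j^\circ$, put
\[
\bfD_k=\sum_{|i-k|\le r_j}\bfA_i,\qquad\bfv_k=\frac{t\bfD_k}{\sigma_j},\qquad\rho_k=\exp\bigl(-\bfv_k\cdot\bfZ_j-\tfrac12|\bfv_k|^2\bigr).
\]
Given the chain, $\rho_k$ is the likelihood ratio that shifts the mean of $\bfZ_j$ to $-\bfv_k$. Thus \emph{weighting by $\rho_k$ deletes the window of $k$ from $\bfW$}. We decompose
\[
\dot\bfW_j=\sum_{k\in J_j^\circ}\rho_k\bfA_k+\bfR_j+\bfU_j,
\]
where
\[
\bfR_j=\sum_{k\in J_j\setminus J_j^\circ}\bfA_k\quad\text{and}\quad\bfU_j=\sum_{k\in J_j^\circ}(1-\rho_k)\bfA_k-\frac{tj}{\sigma_j}\bfZ_j ,
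\]
and bound the contributions of the three parts to~\eqref{eq:speed}.

\medskip
\noindent{\it The weighted terms.} Fix $k\in J_j^\circ$, and let $\bfY^{(k)}$ be $(\bfY_l)_{l\le N}$ with $\bfY_j$ replaced by $\bfY_j-\bfD_k$. Integrating out the Gaussian vectors gives
\[
E[\rho_k\bfA_k\cdot\nabla_jF(\bfW)]=E[\bfA_k\cdot H(t\bfY^{(k)})],\qquad\text{where }H(\bfy)=E\bigl[\nabla_jF\bigl((\bfy_l+\sigma_l\bfZ_l)_{l\le N}\bigr)\bigr].
\]
Here $|H|\le1$. Also $H$ is $1$-Lipschitz for the Euclidean norm: differentiating the Gaussian density in a direction $\bfw$ gives $|\partial_\bfw H|\le E|\sum_l\sigma_l^{-1}\bfw_l\cdot\bfZ_l|\le|\bfw|$.

Now $H(t\bfY^{(k)})$ is a function of the past $(\bfA_i)_{i<k-r_j}$ and of a vector $\zeta$ made of terms $\bfA_i$ with $i>k+r_j$. Its Lipschitz constant in the past, in the sense of Theorem~\ref{thm:decouple}, is at most $k\le j^2$. Conditioning on $\cF_k$ and applying that theorem to each component, we get
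\[
E[\bfA_k\cdot H(t\bfY^{(k)})]=E[\bfA_k\cdot\bar H(\zeta)]+O(j^2\vartheta^{r_j}),
\]
with $|\bar H|\le1$. By~\eqref{eq:g}, $E[\bfA_k\cdot\bar H(\zeta)]=O(\vartheta^{r_j})$. Summing over $k$ and $j$, the weighted terms contribute at most $C\sum_jj^3\vartheta^{r_j}\le C$.

\medskip
\noindent{\it The boundary terms.} By~\eqref{eq:max}, these contribute at most $E\|\bfR\|_*\le C(\sum_jr_jj^{-2\beta})^{1/2}\le C$.

\medskip
\noindent{\it The martingale terms.} Given the chain, $\bfU_j$ is a function of $\bfZ_j$ alone, and it has mean zero because $\rho_k$ has mean one. Hence the $\bfU_j$ are martingale differences for the filtration generated by the whole chain and $\bfZ_1,\dots,\bfZ_j$. By~\eqref{eq:BD}, they contribute at most
\begin{equation}\label{eq:U}
E\|\bfU\|_*\le C\Bigl(\sum_jj^{-2\beta}\|\bfU_j\|_{L^2}^2\Bigr)^{1/2}.
\end{equation}
To estimate $\bfU_j$, separate the part that is linear in $\bfZ_j$:
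\[
\bfU_j=\frac t{\sigma_j}\Gamma_j\bfZ_j-\sum_{k\in J_j^\circ}(\rho_k-1+\bfv_k\cdot\bfZ_j)\bfA_k,\qquad\text{where }\Gamma_j=\sum_{k\in J_j^\circ}\bfA_k\otimes\bfD_k-j\bfI .
\]
Given the chain, $\rho_k-1+\bfv_k\cdot\bfZ_j$ has second moment $e^{|\bfv_k|^2}-1-|\bfv_k|^2$. This is at most $C(r_j/\sigma_j)^4$, since $|\bfv_k|\le Cr_j/\sigma_j\le C$.

By~\eqref{eq:GK}, $E[\bfA_k\otimes\bfD_k]=\bfI+O(\vartheta^{r_j})$, so $|E\Gamma_j|\le C(r_j+j\vartheta^{r_j})\le Cr_j$. The entries of $\bfA_k\otimes\bfD_k$ depend only on the window of $k$, and have size and Lipschitz constant at most $Cr_j$. By Theorem~\ref{thm:decouple}, entries belonging to $k$ and $k'$ have covariance at most $Cr_j^2\min(1,\vartheta^{|k-k'|-2r_j})$ in absolute value. Summing gives $E|\Gamma_j|^2\le Cjr_j^3$. Therefore
\[
\|\bfU_j\|_{L^2}\le C\Bigl(\frac{j^{1/2}r_j^{3/2}}{\sigma_j}+\frac{jr_j^2}{\sigma_j^2}\Bigr)\le C\frac{jr_j^2}{\sigma_j^2}\le Cj^{3\ve}(1-t)^{\ve-1},
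\]
where we used $\sigma_j\le\sqrt{2j}$ and then $\sigma_j^2\ge\max\{(1-t)j,1\}\ge((1-t)j)^{1-\ve}$. As $2\beta-6\ve>1$, the right side of~\eqref{eq:U} is at most $C(1-t)^{\ve-1}$. This proves~\eqref{eq:speed}.
\end{proof}

\subsection{End of the proof}
If $(\bfB_k)_{k\ge0}$ are independent standard normal vectors, their block sums have the law of $(\sqrt j\,\bfZ_j)_{j\ge1}$. By Proposition~\ref{prop:interpolation} and Kantorovich--Rubinstein duality, the first $N$ block sums of $(\bfA_k)$ and of $(\bfB_k)$ can be coupled at expected distance at most $C$. Sample each full sequence from its conditional law given these sums. This produces a joint law $\pi_N$ of two sequences $(\bfA_k^*)$ and $(\bfB_k)$, with the required marginals, such that
\[
\int Q_N\,\rd\pi_N\le C,\qquad\text{where }Q_N=\max_{l\le N}\Bigl|\sum_{j\le l}j^{-\beta}\sum_{k\in J_j}(\bfA_k^*-\bfB_k)\Bigr| .
\]
Having fixed marginals, the laws $\pi_N$ are tight in the product topology. Let $\pi$ be a weak limit point; it has the same marginals. The functions $Q_N$ are continuous, nonnegative and increasing in $N$, so $\int Q_N\,\rd\pi\le C$ for every $N$. Hence $\sup_NQ_N<\infty$ almost surely under $\pi$, and summation by parts gives
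\[
\Bigl|\sum_{j\le l}\sum_{k\in J_j}(\bfA_k^*-\bfB_k)\Bigr|\le2l^\beta\sup_NQ_N .
\]

It remains to look inside the blocks. By~\eqref{eq:max} and~\eqref{eq:BD}, the largest partial sum of either sequence within $J_j$ has $L^p$ norm at most $C_p\sqrt j$. With $p=1/\ve$, Markov's inequality shows that it exceeds $j^\beta$ with probability $O(j^{-4})$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $j$. Since $n\in J_j$ implies $n\ge j(j-1)/2$, we conclude that, almost surely,
\[
\Bigl|\sum_{k=0}^{n-1}(\bfA_k^*-\bfB_k)\Bigr|=O(n^{\beta/2})=O(n^{1/4+2\ve})=o(n^\gamma).
\]
This establishes item~(3), and with it Theorem~\ref{thm:VASIP}.\qed

\end{document}
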